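# The exact error exponent of decoupling by local random unitaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well $k$ users decouple from an environment when they apply independent Haar-random unitaries followed by an arbitrary joint channel. In the one-shot setting, the expected trace-distance error is given by semidefinite programs, up to factors depending only on $k$. In the i.i.d. setting, we find a single-letter formula for the error exponent, valid for every state, channel and number of users. The formula assigns to each user a separate Rényi order and an optional partial transposition, and the matching upper bound on the error holds for all 2-designs at every block length. The exact exponent was previously known for one user and a partial trace. For local partial traces, we show under a non-degeneracy condition that the exponent of Colomer and Winter is tight. For randomness extraction it is not: already for one user, the true exponent can be almost twice theirs and that of Cheng, Dupuis and Gao.

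## 1. Introduction

Many coding theorems of quantum information theory rest on decoupling: a random unitary followed by a fixed channel removes the correlations between a system and its environment. For a single user, the error can be bounded by smooth entropies [2] or by Rényi entropies [3].

With several users, each subset contributes its own term to the error. Controlling these terms together once seemed to require the simultaneous smoothing conjecture [7], which Collins has now disproved [8]. Colomer and Winter [1], and independently Cheng, Gao and Berta [5], avoided the conjecture with a telescoping expansion. Sen [6] later smoothed the channel as well as the state.

These are upper bounds, and they leave open how large the error really is. For one user and a general channel, Cheng, Dupuis and Gao [4] obtained the achievable exponent
$$\max_{1\le\alpha\le2}\tfrac{\alpha-1}{\alpha}\big(\widetilde H_\alpha(A|E)_\rho+\widetilde H_\alpha(A'|B)_\tau\big),\tag{1.1}$$
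where $\tau$ is the Choi state. Cheng, Gao, Li and Qiu [10] recently proved that (1.1) is exact when the channel is a partial trace. For the same channel, Berta, Cheng and Yao [9] found the relative-entropy exponent in a range of rates. To our knowledge, the exact exponent was unknown both for general channels and for several users.

Here we solve the trace-distance problem in both respects. We bound the one-shot error from above and below by the same quantity, prove a stronger Rényi bound, and show that its exponent is always exact. The answer differs from (1.1) in general.

Section 2 fixes notation and Section 3 states the results. Section 4 contains the lemmas, from which the theorems follow in Section 5. Section 6 treats randomness extraction and local partial traces, and Section 7 compares methods.

## 2. Preliminaries

Systems are finite-dimensional and logarithms are binary. We write $\pi_A=1_A/|A|$ for the maximally mixed state and $\mathcal D_A(X)=\pi_A\otimes\operatorname{Tr}_AX$ for the fully depolarizing channel. The von Neumann entropy is $H(\sigma)$, and $\langle Z,Y\rangle=\operatorname{Tr}Z^\dagger Y$. Schatten norms are $\|\cdot\|_q$, and for a random matrix $\|X\|_{L_q}=(\mathbb E\|X\|_q^q)^{1/q}$. The sandwiched conditional Rényi entropy of order $\alpha>1$ is defined by
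$$\tfrac{\alpha-1}{\alpha}\widetilde H_\alpha(A|E)_\rho=-\log\inf_{\sigma_E}\big\|\sigma_E^{\frac{1-\alpha}{2\alpha}}\rho_{AE}\,\sigma_E^{\frac{1-\alpha}{2\alpha}}\big\|_\alpha ,$$
with the infimum over states. At $\alpha=1$ both sides are read as zero.

Let $Y$ be an operator on $V_IR$, where $V_I=\bigotimes_{i\in I}V_i$ and $|I|=m$. Its entries form a vector $|Y\rangle$ on the row systems $R,V_i$ and the column systems $\bar R,\bar V_i$. We call the elements of $\Lambda=\{i,\bar i:i\in I\}$ *legs* and the subsets $S\subseteq\Lambda$ *cuts*.

The *flattening* $Y^{[S]}$ is the matrix with the same entries as $Y$, with rows indexed by $(R,S)$ and columns by $(\bar R,\Lambda\setminus S)$. The operator $Y$ itself and its partial transposes on the $V_i$ are flattenings. Define the norm
$$K(Y)=\min\Big\{\sum_{S\subseteq\Lambda}\|Z_S^{[S]}\|_1:\ Y=\sum_{S\subseteq\Lambda}Z_S\Big\}.$$
This is a semidefinite program, and the dual norm is $K^*(Z)=\max_S\|Z^{[S]}\|_\infty$.

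Next let $\theta\in[-1,1]^I$. Number the users so that $|\theta_1|\ge\dots\ge|\theta_m|$, and put $\theta_0=1$ and $\theta_{m+1}=0$. The numbers $p_j=|\theta_j|-|\theta_{j+1}|$, for $0\le j\le m$, form a probability vector. Let $\Gamma$ be the partial transposition of those $V_i$ with $\theta_i<0$. For Hermitian $Y$, define
$$N_\theta(Y)=\inf\big\{\|Z\|_2:\ Y^\Gamma=LZL^\dagger,\ \ L=\sigma_0^{p_0/4}\sigma_1^{p_1/4}\cdots\sigma_m^{p_m/4}\big\},$$
where $\sigma_j$ ranges over the states on $RV_1\dots V_j$. Factors with $p_j=0$ are omitted, so ties in the numbering do not matter.

This is the factorization form of Pisier's iterated Schatten norm [11], studied as an entropic quantity in [12]. It is applied here to $Y^\Gamma$, with order $2/(1+|\theta_i|)$ on $V_i$.

In tensor products we always group each user's systems together, and likewise the $R$ systems. Then $N_\theta(Y\otimes Y')\le N_\theta(Y)N_\theta(Y')$. If all $\theta_i$ equal $t\ge0$, Hölder's inequality turns the infimum over $\sigma_m$ into a Schatten norm. For a state $\rho$ this gives
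$$-\log N_{(t,\dots,t)}(\rho)=\tfrac{\alpha-1}{\alpha}\widetilde H_\alpha(V_I|R)_\rho,\qquad\alpha=\tfrac2{1+t}.\tag{2.1}$$

## 3. Setting and main results

Let $\rho$ be a state on $A_1\dots A_kE$, with all $|A_i|\ge2$. Let $\mathcal T:A_{[k]}\to B$ be a channel with Choi state $\tau_{A'_{[k]}B}=(\mathrm{id}\otimes\mathcal T)(\Phi)$, where $\Phi$ is maximally entangled. The unitaries $U_i$ on $A_i$ are drawn independently from 2-designs, and $U=\bigotimes_iU_i$. We study the error
$$\Delta(\rho,\mathcal T)=\mathbb E\,\big\|\mathcal T(U\rho U^\dagger)-\tau_B\otimes\rho_E\big\|_1 .$$

Following [4], we treat state and channel as one operator. Put $V_i=A_iA_i'$, $R=EB$ and
$$Y_I=\rho_{A_IE}\otimes\tau_{A_I'B},\qquad Y_I^\circ=\prod_{i\in I}(\mathrm{id}-\mathcal D_{A_i})(\mathrm{id}-\mathcal D_{A_i'})\,Y_I .$$
With $|u_i\rangle=|A_i|(U_i^\dagger\otimes1)|\Phi\rangle_{A_iA_i'}$, define the random functional $\xi_i(Y)=\langle u_i|Y|u_i\rangle-\operatorname{Tr}Y$ on operators on $V_i$. It has mean zero, and
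$$\xi_i(X\otimes X')=|A_i|\operatorname{Tr}\big[U_iX_0U_i^\dagger (X_0')^{T}\big],\tag{3.1}$$
where $X_0,X_0'$ are the traceless parts of $X,X'$.

We have $\mathcal T(U\rho U^\dagger)=\bigotimes_i(\operatorname{Tr}+\xi_i)(\rho\otimes\tau)$. Expanding the product gives the telescoping identity of [1,5], with $\xi_I=\bigotimes_{i\in I}\xi_i$:
$$\mathcal T(U\rho U^\dagger)-\tau_B\otimes\rho_E=\sum_{\emptyset\ne I\subseteq[k]}\xi_I(Y_I),\qquad\xi_I(Y_I)=\xi_I(Y_I^\circ).\tag{3.2}$$

Call a non-empty $I$ *active* if none of the maps $\mathcal D_{A_i},\mathcal D_{A_i'}$ with $i\in I$ fixes $Y_I$. If $I$ is not active, its term in (3.2) vanishes at every block length.

**Theorem 3.1 (one-shot characterization).** For all $\rho$ and $\mathcal T$ and all 2-designs,
$$\Delta(\rho,\mathcal T)\le\sum_{I\neq\emptyset}2^{|I|}K(Y_I^\circ).$$
If the $U_i$ are Haar distributed, then also
$$\Delta(\rho,\mathcal T)\ge\tfrac14\max_{I\ne\emptyset}\,960^{-|I|}K(Y_I^\circ).$$

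**Theorem 3.2 (Rényi bound).** For all $\rho$ and $\mathcal T$ and all 2-designs,
$$\Delta(\rho,\mathcal T)\le\sum_{I\text{ active}}2^{|I|}\inf_{\theta\in[-1,1]^I}N_\theta(\rho_{A_IE})\,N_\theta(\tau_{A_I'B}).$$

**Theorem 3.3 (exact exponent).** Let $\Delta_n=\Delta(\rho^{\otimes n},\mathcal T^{\otimes n})$, with $U_i$ Haar distributed on $A_i^n$. Then
$$\lim_{n\to\infty}-\frac1n\log\Delta_n=\min_{I\text{ active}}\ \sup_{\theta\in[-1,1]^I}\Big[-\log N_\theta(\rho_{A_IE})-\log N_\theta(\tau_{A_I'B})\Big].$$
If no set is active, then $\Delta_n=0$ for all $n$.

**Remark 3.4.** By its lower bound, the upper bound in Theorem 3.1 is at least as strong as any other bound valid for Haar unitaries, up to a factor depending only on $k$. This includes the smooth bounds of [1,6].

**Remark 3.5.** Restricting Theorem 3.2 to $\theta=(t,\dots,t)$ with $t\geq0$ gives the expression (1.1) for each subset. Up to prefactors, this special case contains the bound of [4]. It also contains the Rényi theorem of [1], which has $\widetilde H_2\le\widetilde H_\alpha$ in the channel term and assumes $\mathcal T(\pi)=\pi$.

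## 4. Lemmata

### 4.1 Known ingredients

Attach an independent standard complex Gaussian vector $g_v$ to each leg $v\in\Lambda$. For a multi-index $a=(a_v)_{v\in\Lambda}$, let $g_a=\prod_vg_{v,a_v}$, and let $Y_a$ be the corresponding block of $Y$, an operator on $R$. Put $\gamma(Y)=\sum_ag_aY_a$. Then $\mathbb E\langle\gamma(Z),\gamma(Y)\rangle=\langle Z,Y\rangle$.

**Lemma 4.1 (noncommutative Khintchine inequality [13], iterated).** For $2\le r<\infty$ there is a constant $C_{r,m}$, independent of all dimensions, such that $\|\gamma(Z)\|_{L_r}\le C_{r,m}\max_S\|Z^{[S]}\|_r$.

For one leg, [13] bounds the $r$-th moment by a constant times the sum of the $r$-th powers of the norms of the block row and the block column. Applying this to each leg in turn gives the stated form; see [14,16].

The Schatten norms and the norms $L_q$ form complex interpolation scales [11]. We use the Riesz–Thorin theorem for them, and the following case of the Hirschman–Calderón inequality.

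**Lemma 4.2 ([17, Lemma 4.3.2]).** Let $X(z)$ be a family of random matrices that is bounded and continuous in $L_2$ on the strip $0\le\operatorname{Re}z\le1$ and analytic inside. Suppose $\|X(it)\|_{L_2}\le1$ for all real $t$. Then, for $0<\varepsilon<1$ and $q=2/(1+\varepsilon)$,
$$\log\|X(\varepsilon)\|_{L_q}\le\int_{\mathbb R}\frac{\sin\pi\varepsilon}{2(\cosh\pi t+\cos\pi\varepsilon)}\,\log\|X(1+it)\|_{L_1}\,dt .$$

**Lemma 4.3 (Lovász [18]).** If $f$ is a submodular function on the subsets of $\Lambda$, then $\hat f(x)=\int_0^1f(\{v:x_v>u\})\,du$ is convex on $[0,1]^\Lambda$.

### 4.2 Central lemmas for one shot

Call a random linear functional $\xi$ on operators on $V$ *$c$-bounded* if, for every system $R$ and every operator $Y$ on $VR$,
$$\|\xi(Y)\|_{L_2}\le c\|Y\|_2,\qquad\|\xi(Y)\|_{L_1}\le c\min\{\|Y\|_1,\|Y^{T_V}\|_1\}.$$
The first condition can be checked entry by entry, so there one may take $R$ trivial.

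**Lemma 4.4.** Each $\xi_i$ is 2-bounded. The map $\gamma$ is a tensor product of $m$ independent 1-bounded functionals.

*Proof.* Let $d=|A_i|$. Conjugation acts irreducibly on the traceless matrices. Hence (3.1) and Schur orthogonality give $\mathbb E|\xi_i(Y)|^2\le\frac{d^2}{d^2-1}\|Y\|_2^2$. This involves only moments that a 2-design reproduces.

Next, $\mathbb E|u_i\rangle\langle u_i|=1$. For $Y=|x\rangle\langle y|$, Cauchy–Schwarz gives $\mathbb E\|\langle u_i|Y|u_i\rangle\|_1\le\|x\|\|y\|$. The singular value decomposition then yields $\|\xi_i(Y)\|_{L_1}\le2\|Y\|_1$. The bound with $Y^{T_V}$ follows from $\langle u|Y|u\rangle=\langle\bar u|Y^{T_V}|\bar u\rangle$.

Each factor of $\gamma$ has the form $Y\mapsto\langle\bar g_i|Y|g_{\bar i}\rangle$. It is an isometry into $L_2$, and the same $L_1$ argument applies without the trace term. ∎

**Lemma 4.5.** Let $\xi_1,\dots,\xi_m$ be any independent $c$-bounded functionals, and let $\xi_I$ be their tensor product.

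1. For all $Y$, we have $\|\xi_I(Y)\|_{L_1}\le c^mK(Y)$.
2. Given $\theta$, suppose $Y^\Gamma=a_0\cdots a_mZb_m\cdots b_0$, where $a_j,b_j$ act on $RV_1\dots V_j$ and have Schatten $(4/p_j)$-norm at most 1. Then $\|\xi_I(Y)\|_{L_1}\le c^m\|Z\|_2$.

*Proof.* (1) First let $m=1$. The blocks $Y_a$ may be rectangular, since we can pad them with zeros. The $L_2$ condition implies $\mathbb E\,\xi(Y)^\dagger\xi(Y)\le c^2\sum_aY_a^\dagger Y_a$. By concavity of $\operatorname{Tr}\sqrt{\cdot}$,
$$\mathbb E\|\xi(Y)\|_1\le c\operatorname{Tr}\Big(\sum_aY_a^\dagger Y_a\Big)^{1/2}=c\|Y^{[\Lambda]}\|_1 .$$
The cut $\emptyset$ is symmetric to this one, and the other two cuts are covered by the definition.

For general $m$, fix $S$ and contract the users one at a time, keeping the remaining legs arranged according to $S$. Each step increases the expected trace norm by a factor of at most $c$. Thus $\|\xi_I(Y)\|_{L_1}\le c^m\|Y^{[S]}\|_1$ for every $S$, and the triangle inequality gives the claim.

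(2) Composing with a transposition preserves $c$-boundedness, so we may assume $\Gamma=\mathrm{id}$. As in [3,4], Riesz–Thorin gives $\|\xi_j(W)\|_{L_\alpha}\le c\|W\|_\alpha$ for $1\le\alpha\le2$.

Put $\alpha_j=2/(1+|\theta_j|)$, so that $1/\alpha_j-1/\alpha_{j+1}=p_j/2$. Define $W_m=a_mZb_m$ and $W_j=a_j\,\xi_{j+1}(W_{j+1})\,b_j$ for $j<m$. Since $a_j,b_j$ act trivially on $V_{j+1}\dots V_m$, we have $W_0=\xi_I(Y)$. Hölder's inequality, the order $\alpha_j\le\alpha_{j+1}$ and independence give
$$\|W_j\|_{L_{\alpha_j}}\le\|\xi_{j+1}(W_{j+1})\|_{L_{\alpha_{j+1}}}\le c\|W_{j+1}\|_{L_{\alpha_{j+1}}}.$$
Finally, $\alpha_0=1$ and $\|W_m\|_{\alpha_m}\le\|Z\|_2$. ∎

The next lemma is a multi-index form of the trace-norm Khintchine inequality of Lust-Piquard and Pisier [13]; compare [14]. We prove it by the truncation method of Haagerup and Musat [15].

**Lemma 4.6.** For all $Y$, we have $K(Y)\le4\cdot6^m\|\gamma(Y)\|_{L_1}$.

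*Proof.* Choose $Z$ with $K^*(Z)\le1$ and $\langle Z,Y\rangle=K(Y)$, and put $F=\gamma(Z)$. Fix a cut $S$, a unit vector $x$ on $(R,S)$ and a unit vector $y$ on $(\bar R,\Lambda\setminus S)$. Let $x(g)$ be the contraction of $x$ with the $g_v$ for $v\in S$. Let $y(g)$ be the contraction of $y$ with the $\bar g_v$ for $v\notin S$. Then $\mathbb E\|x(g)\|^2=1$, and we claim
$$\mathbb E\,\langle y(g)|(F^\dagger F)^2|y(g)\rangle\le6^{2m}.\tag{4.1}$$

Each $g_v$ and each $\bar g_v$ occurs at most three times in this expression. Wick's formula therefore has at most $(3!)^{2m}$ terms. In one such term, read the six factors from right to left. Each copy of $Z$ or $Z^\dagger$ takes as inputs the legs paired with factors to its right, and outputs the legs paired to its left. It thus acts as a flattening of $Z$, or the adjoint of one, tensored with an identity. All these operators are contractions, so the term has modulus at most 1. This proves (4.1).

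Let $C=2\cdot6^m$ and $F'=F\,1_{\{|F|>C\}}$, and let $Z'$ have the blocks $Z'_a=\mathbb E[\bar g_aF']$. Since $F'^\dagger F'\le(F^\dagger F)^2/C^2$, Cauchy–Schwarz and (4.1) give
$$|\langle x|Z'^{[S]}|y\rangle|=|\mathbb E\langle x(g)|F'|y(g)\rangle|\le6^m/C=\tfrac12 .$$
Hence $K^*(Z')\le\frac12$. Since also $\|F-F'\|_\infty\le C$,
$$K(Y)=\mathbb E\langle F-F',\gamma(Y)\rangle+\langle Z',Y\rangle\le C\|\gamma(Y)\|_{L_1}+\tfrac12K(Y).\qquad∎$$

Marcus and Pisier [19] compared Gaussian and Haar averages for expressions linear in $U$. We need a version for conjugation by $U$.

**Lemma 4.7.** For Haar unitaries, $\|\gamma(Y_I^\circ)\|_{L_1}\le80^{|I|}\|\xi_I(Y_I)\|_{L_1}$.

*Proof.* Consider one user, of dimension $d$. Let $M_{a,b}$ be the map $X\mapsto(\mathrm{id}-\mathcal D)(aXb^\dagger)$ on traceless matrices. The *weight* of a map is the least $\sum_l|c_l|$ over its representations as $\sum_lc_lM_{W_l,W_l}$ with unitary $W_l$. We first show that $M_{a,b}$ has weight at most $10\|a\|_\infty\|b\|_\infty$.

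Let $a,b$ be contractions. Then $b$ is an average of unitaries, and for unitary $b$ we have $M_{a,b}=M_{ab^\dagger,1}M_{b,b}$. The real and imaginary parts of $ab^\dagger$ are averages of reflections $P-Q$, where $P$ and $Q=1-P$ are projectors. So it suffices to show that $M_{P-Q,1}$ has weight at most 5. We may assume $P,Q\ne0$.

Write $\pi_P=P/\operatorname{Tr}P$, and likewise $\pi_Q$. The channels
$$\mathcal E_1(X)=PXP+\operatorname{Tr}(QX)\pi_Q,\qquad\mathcal E_2(X)=QXQ+\operatorname{Tr}(PX)\pi_P$$
are mixtures of unitary conjugations. For traceless $X$ one has $\operatorname{Tr}QX=-\operatorname{Tr}PX$, and direct substitution gives
$$M_{P-Q,1}(X)=PXQ-QXP+\mathcal E_1(X)-\mathcal E_2(X)+\big(1-\tfrac{2\operatorname{Tr}P}{d}\big)\mathcal E_1\mathcal E_2(X).$$
The term $PXQ$ is the average over $\phi$ of $e^{-i\phi}W_\phi XW_\phi^\dagger$, with $W_\phi=e^{i\phi}P+Q$, and $QXP$ is similar. So each of the five terms has weight at most 1.

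Now let $G,G'$ be independent $d\times d$ matrices with i.i.d. complex Gaussian entries of variance $1/d$. A real standard Gaussian $d\times d$ matrix has expected operator norm at most $2\sqrt d$ [20], so $\mathbb E\|G\|_\infty\le2\sqrt2$. The pairs $(G,G')$ and $(GU,G'U)$ have the same law. By the weight bound and Haar invariance, every seminorm $\varphi$ on maps satisfies
$$\mathbb E\,\varphi(M_{G,G'})=\mathbb E\,\varphi(M_{G,G'}M_{U,U})\le80\,\mathbb E\,\varphi(M_{U,U}).$$

By (3.1), $\xi_i$ depends linearly on $M_{U_i,U_i}$. Substituting $M_{G,G'}$ gives the $i$-th factor of $\gamma$ composed with $(\mathrm{id}-\mathcal D_{A_i})(\mathrm{id}-\mathcal D_{A_i'})$. Make this substitution for one user at a time, taking for $\varphi$ the trace norm averaged over the other users. ∎

### 4.3 Central lemmas for tensor powers

**Lemma 4.8.** The limit $\kappa(Y)=\lim_nK(Y^{\otimes n})^{1/n}$ exists, satisfies $K(Y^{\otimes n})\le\kappa(Y)^n$, and is continuous in $Y$.

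*Proof.* Flattening commutes with tensor products. So $K^*$ is submultiplicative, and by duality $K$ is supermultiplicative. Also $K(Y\otimes W)\le K(Y)J(W)$, where $J(W)=\max_S\|W^{[S]}\|_1$. Fekete's lemma gives the first two claims. Expanding $(Y+W)^{\otimes n}$ gives
$$K\big((Y+W)^{\otimes n}\big)\le\sum_j\binom nj\kappa(Y)^{n-j}J(W)^j .$$
Therefore $\kappa(Y+W)\le\kappa(Y)+J(W)$, which implies continuity. ∎

To compute $\kappa$, we bring operators into a normal form. Let $\omega$ be Hermitian on $V_IR$ with $\|\omega\|_2=1$. Let $f_\omega(S)$ be the entropy of the marginal of the pure state $|\omega\rangle$ on $(R,S)$. Given $\theta$, define
$$\omega_j=\operatorname{Tr}_{V_{j+1}\dots V_m}(\omega^\Gamma)^2,\qquad h(\omega,\theta)=\sum_{j=0}^mp_jH(\omega_j).$$
Here $H(\omega_j)=f_\omega(S_j)$, where the cut $S_j$ contains, for each $i\le j$, the leg $i$ if $\theta_i\ge0$ and the leg $\bar i$ otherwise. For $z\in\mathbb C$, define $\Psi_z(\omega,\theta)$ by
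$$\Psi_z(\omega,\theta)^\Gamma=\omega_0^{zp_0/4}\cdots\omega_m^{zp_m/4}\ \omega^\Gamma\ \omega_m^{zp_m/4}\cdots\omega_0^{zp_0/4},$$
with powers taken on supports.

The range of $\omega^\Gamma$ is $\operatorname{supp}\omega_m$, and $\operatorname{supp}\omega_{j+1}\subseteq\operatorname{supp}\omega_j\otimes V_{j+1}$. So each power only meets vectors in its own support. It follows that factors with $p_j=0$ can be omitted, that $\Psi_0=\omega$, and that $\Psi_z$ is non-zero and Hermitian for real $z$. Moreover $N_\theta(\Psi_1(\omega,\theta))\le1$. Under tensor products in $\omega$, the function $h$ is additive and $\Psi_z$ is multiplicative.

**Lemma 4.9.** The function $h$ is continuous, and convex in $\theta$. Its minimum over $\theta\in[-1,1]^I$ is $\min_Sf_\omega(S)$.

*Proof.* By strong subadditivity, $f_\omega$ is submodular. Let $S^*=\{v:\bar v\notin S\}$, where $\bar{\bar i}=i$. Since $\omega$ is Hermitian, $\omega^{[S^*]}=(\omega^{[S]})^\dagger$, and so $f_\omega(S^*)=f_\omega(S)$.

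Put $x_i=(1+\theta_i)/2$ and $x_{\bar i}=(1-\theta_i)/2$. The level sets of $x$ are $S_j$ and $S_j^*$, each on an interval of length $p_j/2$. Thus $h(\omega,\theta)=\hat f_\omega(x)$. This is continuous, and it is convex in $\theta$ by Lemma 4.3.

Clearly $h\ge\min_Sf_\omega(S)$. Conversely, for any $S$ the point $x=(1_S+1_{S^*})/2$ satisfies $x_i+x_{\bar i}=1$, so it comes from some $\theta$. By convexity, $\hat f_\omega(x)\le f_\omega(S)$. ∎

**Lemma 4.10 (normal form).** Let $Y^1,\dots,Y^s$ be non-zero Hermitian operators with the same set of users $I$. Let $\Theta\subseteq[-1,1]^I$ be non-empty, compact and convex. Let $g(\omega^1,\dots,\omega^s,\theta)$ be continuous, and convex in $\theta$. Then there are Hermitian $\omega^l$ with $\|\omega^l\|_2=1$, numbers $\lambda_l>0$, and a minimizer $\theta$ of $g(\omega^1,\dots,\omega^s,\cdot)$ on $\Theta$, such that
$$Y^l=\lambda_l\Psi_1(\omega^l,\theta)\quad\text{for all }l .$$

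*Proof.* We first check that $\Psi_z(\omega,\theta)$ is jointly continuous for $z\in[0,1]$. Suppose states $\sigma_n\to\sigma$ and exponents $0\le a_n\to a$. Then the $\sigma_n^{a_n}$ are contractions, and $\sigma_n^{a_n}v\to\sigma^av$ for every $v\in\operatorname{supp}\sigma$. Together with the nesting of supports, this gives continuity on each closed region of $\theta$ with a fixed order and fixed signs.

The formulas agree where these regions meet. A tie only affects omitted factors. If $\theta_i=0$, the factors that remain act trivially on $V_i$ and are unchanged by transposing it.

For $\delta>0$, let $\theta_\delta(\omega^1,\dots,\omega^s)$ be the minimizer of $g+\delta\sum_i\theta_i^2$ on $\Theta$. It is unique by strict convexity, and hence depends continuously on the $\omega^l$. The maps
$$(\omega^l)_l\longmapsto\Big(\frac{\Psi_z(\omega^l,\theta_\delta)}{\|\Psi_z(\omega^l,\theta_\delta)\|_2}\Big)_l,\qquad0\le z\le1,$$
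form a homotopy of self-maps of a product of spheres, starting at the identity. The map at $z=1$ therefore has degree one, so it is surjective.

Take a preimage of $(Y^l/\|Y^l\|_2)_l$. Let $\delta\to0$ along a sequence on which the preimages and $\theta_\delta$ converge. By continuity, the limit has the required properties. ∎

The last lemma is the main step of the converse. It differentiates Lemma 4.2 at the edge of the strip, a device known from the theory of trace inequalities [21].

**Lemma 4.11.** If $h(\omega,\theta)=\min_Sf_\omega(S)$, then $\kappa(\Psi_1(\omega,\theta))\ge1$.

*Proof.* Write $\Psi_z=\Psi_z(\omega,\theta)$ and $X_n(z)=\gamma(\Psi_z^{\otimes n})$. This family is entire in $z$ and bounded on the strip. On the left edge, $\|X_n(it)\|_{L_2}=\|\Psi_{it}\|_2^n\le1$. On the right edge, both parts of Lemma 4.5 and Lemma 4.8 give
$$\|X_n(1+it)\|_{L_1}\le\min\{1,\kappa(\Psi_{1+it})^n\}.$$

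Suppose $\kappa(\Psi_1)<1$. By continuity, there is $\delta>0$ with $\kappa(\Psi_{1+it})\le2^{-\delta}$ for $|t|\le\delta$. Lemma 4.2 then provides $c>0$ such that, for all $n$ and all $0<\varepsilon\le\frac12$,
$$\|X_n(\varepsilon)\|_{L_q}\le2^{-c\varepsilon n},\qquad q=\tfrac2{1+\varepsilon}.$$

Let $r=2/(1-\varepsilon)$ be the conjugate exponent. By Hölder's inequality and Lemma 4.1,
$$|\langle\omega,\Psi_\varepsilon\rangle|^n=|\mathbb E\langle X_n(0),X_n(\varepsilon)\rangle|\le C_{r,m}\max_S\|\omega^{[S]}\|_r^n\ 2^{-c\varepsilon n}.$$
Taking $n$-th roots and letting $n\to\infty$ leaves the single-copy inequality
$$\log|\langle\omega,\Psi_\varepsilon\rangle|\le\max_S\log\|\omega^{[S]}\|_r-c\varepsilon.\tag{4.2}$$

We expand both sides at $\varepsilon=0$. On the left,
$$\log|\langle\omega,\Psi_\varepsilon\rangle|=\varepsilon\sum_j\frac{p_j}2\operatorname{Tr}\big[(\omega^\Gamma)^2\log\omega_j\big]+O(\varepsilon^2)=-\frac\varepsilon2h(\omega,\theta)+O(\varepsilon^2).$$
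On the right, $\log\|\omega^{[S]}\|_r$ is $-\varepsilon/2$ times the Rényi entropy of order $r/2$ of the marginal on $(R,S)$. It therefore equals $-\frac\varepsilon2f_\omega(S)+O(\varepsilon^2)$. So (4.2) implies $h(\omega,\theta)\ge\min_Sf_\omega(S)+2c$, contrary to the hypothesis. ∎

## 5. Proving the decoupling theorems

*Proof of Theorem 3.1.* The upper bound follows from (3.2), Lemma 4.4 and Lemma 4.5(1).

For the lower bound, let $\mathbb E_i$ denote the average over $U_i$. Applying $\prod_{i\in I}(1-\mathbb E_i)\prod_{i\notin I}\mathbb E_i$ to the sum in (3.2) leaves exactly $\xi_I(Y_I)$. Each $\mathbb E_i$ is a contraction on $L_1$, so $\|\xi_I(Y_I)\|_{L_1}\le2^{|I|}\Delta$. Lemmas 4.6 and 4.7 now give $K(Y_I^\circ)\le4(6\cdot80\cdot2)^{|I|}\Delta$. ∎

*Proof of Theorem 3.2.* Lemmas 4.4 and 4.5(2) give $\|\xi_I(Y_I)\|_{L_1}\le2^{|I|}N_\theta(Y_I)$ for every $\theta$. Use the submultiplicativity of $N_\theta$, and sum over the active sets in (3.2). ∎

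*Proof of Theorem 3.3.* Theorem 3.2 and submultiplicativity show that the stated exponent is achieved. For the converse, fix an active $I$ and write $Y=Y_I$. We first prove
$$\liminf_n\Delta_n^{1/n}\ge\kappa(Y).\tag{5.1}$$

The $2|I|$ maps $\mathcal D_{A_i},\mathcal D_{A_i'}$ are commuting orthogonal projections for the Hilbert–Schmidt product. Since $I$ is active, each of them satisfies $\|\mathcal DY\|_2<\|Y\|_2$. Let $W=(Y^{\otimes\ell})^\circ$, where the centring refers to the systems $A_i^\ell$ and $A_i'^\ell$. For a sufficiently large fixed $\ell$,
$$\|W\|_2\ge\|Y\|_2^\ell-\sum_{\mathcal D}\|\mathcal DY\|_2^\ell>0 .$$

For any $Z$ on $n-\ell$ copies, the partial trace of $W\otimes Z$ over any $A_i^n$ or $A_i'^n$ with $i\in I$ vanishes. Hence
$$\langle W\otimes Z,(Y^{\otimes n})^\circ\rangle=\langle W\otimes Z,Y^{\otimes n}\rangle=\|W\|_2^2\,\langle Z,Y^{\otimes(n-\ell)}\rangle .$$
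Maximizing over $K^*(Z)\le1$ gives
$$K\big((Y^{\otimes n})^\circ\big)\ge\frac{\|W\|_2^2}{K^*(W)}\,K\big(Y^{\otimes(n-\ell)}\big).$$
Together with the lower bound of Theorem 3.1, this proves (5.1).

Now apply Lemma 4.10 to $\rho_{A_IE}$ and $\tau_{A_I'B}$, with $\Theta=[-1,1]^I$ and $g(\omega,\omega',\theta)=h(\omega\otimes\omega',\theta)$. We obtain
$$\rho_{A_IE}=\lambda\Psi_1(\omega,\theta),\qquad\tau_{A_I'B}=\lambda'\Psi_1(\omega',\theta),$$
and hence $Y=\lambda\lambda'\Psi_1(\omega\otimes\omega',\theta)$. By Lemma 4.9, the pair $(\omega\otimes\omega',\theta)$ satisfies the hypothesis of Lemma 4.11. Therefore
$$\kappa(Y)\ge\lambda\lambda'\ge N_\theta(\rho_{A_IE})\,N_\theta(\tau_{A_I'B}).$$
With (5.1), and since $I$ was any active set, this proves the converse. ∎

## 6. Applications

We evaluate the formula for two standard families of channels. The unitaries are Haar distributed throughout.

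### 6.1 Local randomness extraction

In this task [1,22], each user rotates their system and measures it. The outcomes should be jointly uniform and independent of $E$.

Fix $\ell$ and factorizations $A_i^\ell=X_iD_i$ with $|X_i|\ge2$. After the rotation on $A_i^n$, user $i$ measures $X_i$ in a fixed basis and discards $D_i$, in each block of $\ell$ copies. The rate is $r_i=\frac1\ell\log|X_i|$, and such rates are dense in $[0,\log|A_i|]$. A set $I$ is active exactly when $\mathcal D_{A_i}\rho_{A_IE}\ne\rho_{A_IE}$ for all $i\in I$.

**Corollary 6.1.** As $n\to\infty$ along multiples of $\ell$, the error exponent per copy of $\rho$ is
$$\min_{I\text{ active}}\ \sup_{\theta\in[-1,1]^I}\Big[-\log N_\theta(\rho_{A_IE})+\sum_{i\in I}\frac{1-|\theta_i|}2\big(\log|A_i|-r_i\big)\Big].$$

*Proof.* The Choi marginal $\tau_I=\tau_{A_I'B}$ of one block is a diagonal normalized projector. For $\omega'=\tau_I/\|\tau_I\|_2$, each $\omega'_j$ is a normalized projector of rank $|X_{[k]}|\prod_{i\le j}|D_i|$. It follows that, for every $\theta$,
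$$\tau_I=\lambda'(\theta)\Psi_1(\omega',\theta),\qquad-\log\lambda'(\theta)=\sum_{i\in I}\frac{1-|\theta_i|}2\log|D_i| .$$
So $N_\theta(\tau_I)\le\lambda'(\theta)$, and Theorem 3.2 gives achievability.

For the converse, apply Lemma 4.10 to $\rho_{A_IE}$ alone, with $\Theta=[-1,1]^I$ and $g(\omega,\theta)=h(\omega^{\otimes\ell}\otimes\omega',\theta)$. For the resulting $\theta$, Lemmas 4.9 and 4.11 give
$$\kappa(\rho_{A_IE}^{\otimes\ell}\otimes\tau_I)\ge N_\theta(\rho_{A_IE})^\ell\lambda'(\theta).$$
Now use (5.1). ∎

Partial transposition limits what a measurement on one side can reveal, as is familiar from data hiding [23]. The following example shows that this effect changes the error exponent.

**Theorem 6.2.** Let $2\le s<d$, $A=\mathbb C^d$ and $E=\mathrm{Sym}^s(\mathbb C^d)$. Let $\rho_{AE}$ be maximally mixed on $\mathrm{Sym}^{s+1}(\mathbb C^d)\subset AE$, and let $\mathcal T$ be a complete basis measurement. Then (1.1) and the Rényi exponents of [1,3] all equal $\frac12\log\frac{d+s}{s+1}$, whereas
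$$\lim_{n\to\infty}-\frac1n\log\Delta_n\ \ge\ \frac1{2-\log_ds}\,\log\frac d{2s}.$$

*Proof.* Let $\nu_s=\binom{d+s-1}s$ be the dimension of $\mathrm{Sym}^s(\mathbb C^d)$. By Schur's lemma, $\rho_E=\pi_E$. Thus $H(A|E)_\rho=\log\frac{\nu_{s+1}}{\nu_s}=\log\frac{d+s}{s+1}$. Every $\widetilde H_\alpha(A|E)_\rho$ with $\alpha>1$ is at most this value, and $\sigma_E=\pi_E$ attains it. The channel entropies vanish. So the earlier exponents are maximal at $\alpha=2$ and have the stated value.

In terms of bosonic annihilation operators $c_a$,
$$\rho=\frac{1+\sum_{a,b}|a\rangle\langle b|\otimes c_b^\dagger c_a}{(d+s)\nu_s},\qquad\rho^{T_A}=\frac{1+MM^\dagger}{(d+s)\nu_s}.$$
Here $M=\sum_b|b\rangle\otimes c_b^\dagger$ maps $\mathrm{Sym}^{s-1}(\mathbb C^d)$ into $AE$, and $M^\dagger M=(d+s-1)1$. So $\rho^{T_A}$ has the eigenvalue $1/\nu_s$ with multiplicity $\nu_{s-1}$. Its other eigenvalues, fewer than $d\nu_s$ in number, equal $1/((d+s)\nu_s)$.

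For $\theta=1-2/\alpha<0$, the choice $\sigma_0=\pi_E$ gives
$$N_\theta(\rho)^\alpha\le\nu_s^{\alpha-1}\|\rho^{T_A}\|_\alpha^\alpha\le\frac s{d+s-1}+\frac d{(d+s)^\alpha}\le\frac sd+d^{1-\alpha}.$$
At $\alpha=2-\log_ds$, the right side is $2s/d$. Apply Corollary 6.1 with $r_1=\log d$. ∎

For $d=s^2$, the earlier exponent is $\frac12\log s$. The true one is at least $\frac23\log\frac s2$, which is larger once $s>16$. For $s=\lfloor d^x\rfloor$ with $0<x<1$, the ratio of the two expressions in Theorem 6.2 tends to $2/(2-x)$ as $d\to\infty$. This is arbitrarily close to 2.

### 6.2 Local partial traces

Now let $A_i=C_iD_i$ with $|C_i|\ge2$, and let user $i$ discard $D_i$. This is the decoupling step of fully quantum Slepian–Wolf coding with several senders. Here the exponent of [1] turns out to be exact. For $k=1$ this is the result of [10].

**Theorem 6.3.** Suppose $\rho_{A_iE}\ne\pi_{A_i}\otimes\rho_E$ for every $i$. Then the error exponent is $\min_{I\ne\emptyset}e_I$, where
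$$e_I=\max_{1\le\alpha\le2}\frac{\alpha-1}\alpha\Big(\widetilde H_\alpha(A_I|E)_\rho+\log\frac{|D_I|}{|C_I|}\Big).$$

*Proof.* The hypothesis makes every non-empty set active. By additivity, the bracket equals $\widetilde H_\alpha(V_I|R)_{Y_I}$, and achievability follows from Theorem 3.2 and (2.1). For the converse, let $I$ minimize $e_I$ and be minimal under inclusion with this property.

Put $\omega'=\tau_{A_I'B}/\|\tau_{A_I'B}\|_2$ and $\Theta=\{(t,\dots,t):0\le t\le1\}$. The state $\tau_{A_I'B}$ is a normalized projector with marginal $\pi_B$, so $\Psi_1(\omega',\theta)$ is a positive multiple of $\omega'$ on $\Theta$. Apply Lemma 4.10 to $\rho_{A_IE}$ with $g=h(\omega\otimes\omega',\theta)$. With $\Omega=\omega\otimes\omega'$ and $\eta=\Omega^2$, we obtain
$$Y_I=\lambda\Psi_1(\Omega,\theta)=\lambda\,\eta_R^a\,\eta^{1-2a}\,\eta_R^a,\qquad a=\tfrac{1-t}4 .$$
Here $\Omega\ge0$ because $Y_I\ge0$. By (2.1), $-\log\lambda\le e_I$.

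For $J\subseteq I$, let $F(J)=f_\Omega(J)-f_\Omega(\emptyset)=H(V_J|R)_\eta$. On $\Theta$ we have $h=f_\Omega(\emptyset)+tF(I)$. Since $t$ minimizes this expression,
$$h(\Omega,\theta)=\min\{f_\Omega(\emptyset),f_\Omega(I)\},\qquad aF(I)\ge0 .$$
It suffices to show that no cut has smaller entropy. Then Lemma 4.11 gives $\kappa(Y_I)\ge\lambda\ge2^{-e_I}$, and (5.1) finishes the proof.

*Step 1: only cuts $J\subseteq I$ matter.* Suppose $S$ contains $\bar i$ but not $i$. The vector $|\omega'\rangle$ contains maximally entangled pairs on $\bar C_i'\bar C_i$ and on $\bar D_i'D_i'$. Removing $\bar i$ from $S$ therefore lowers $f_{\omega'}$ by exactly $\log|A_i|$. It raises $f_\omega$ by at most that amount.

So we may assume $S=J\cup L\cup\bar L$ with disjoint $J,L\subseteq I$. Weak monotonicity of entropy, applied to $|\Omega\rangle$, gives
$$H(RV_JV_L\bar V_L)+H(\bar R\bar V_JV_L\bar V_L)\ge H(RV_J)+H(\bar R\bar V_J).$$
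Since $\Omega$ is Hermitian, the two terms on each side are equal. Hence $f_\Omega(S)\ge f_\Omega(J)$.

*Step 2: $F(J)\ge0$ for $\emptyset\ne J\subsetneq I$.* We use two inequalities for positive definite matrices [24], valid for $\beta\ge1$ and $a\geq0$:
$$\operatorname{Tr}\,2^{\beta(\log W+\log P)}\le\operatorname{Tr}(P^{1/2}WP^{1/2})^\beta,\qquad\operatorname{Tr}X\log(X^aQX^a)\ge\operatorname{Tr}X(2a\log X+\log Q).$$
Below they are extended to singular $W$ and $X$ by continuity.

We have $Y_J=\lambda\eta_R^aW\eta_R^a$, where $W=\operatorname{Tr}_{V_{I\setminus J}}\eta^{1-2a}$. Let $\sigma$ be a full-rank state on $R$, let $\beta\in[1,2]$, and put $b=\frac{\beta-1}{2\beta}$ and $P=\eta_R^a\sigma^{-2b}\eta_R^a$. The first inequality and the Gibbs variational principle give
$$\log\frac{\|\sigma^{-b}Y_J\sigma^{-b}\|_\beta}\lambda=\log\|P^{1/2}WP^{1/2}\|_\beta\ge\frac{H(\eta_{V_JR})}\beta+\operatorname{Tr}\eta_{V_JR}\log W+\operatorname{Tr}\eta_R\log P .$$

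Monotonicity of relative entropy under the partial trace, applied to $\eta$ and $\eta^{1-2a}$, gives
$$\operatorname{Tr}\eta_{V_JR}\log W\ge2aH(\eta)-H(\eta_{V_JR}).$$
The second inequality, together with $-\operatorname{Tr}\eta_R\log\sigma\ge H(\eta_R)$, gives
$$\operatorname{Tr}\eta_R\log P\ge(2b-2a)H(\eta_R).$$
Combining these bounds,
$$\log\|\sigma^{-b}Y_J\sigma^{-b}\|_\beta\ge\log\lambda+2aF(I)-2bF(J).$$

If $F(J)<0$, the right side is at least $\log\lambda$ for all $\sigma$ and $\beta$. Then $e_J\le-\log\lambda\le e_I$, contradicting the choice of $I$. ∎

## 7. Discussion

Theorem 3.1 shows that the telescoping step of [1,5] loses only a constant. The loss in earlier bounds comes from estimating each term by interpolation between a trace norm and a weighted Hilbert–Schmidt norm. That estimate uses only the cuts $\emptyset$, $I$ and $\Lambda$, whereas the error depends on all $4^{|I|}$ cuts. For tensor powers, strong subadditivity reduces these to a single nested chain, which $\theta$ describes.

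The converse in [10] combines hypothesis testing with Rosenthal inequalities. Extending a testing argument to our setting would call for one test with controlled norms across many overlapping cuts. General simultaneous typicality cannot be invoked to build it, since that statement is false [8]. Lemma 4.11 avoids the construction. Any gap in the exponent would produce a term linear in $\varepsilon$ in (4.2), while replacing Rényi entropies by von Neumann entropies costs only $O(\varepsilon^2)$.

Our lower bounds concern the Haar average, and particular unitaries or particular 2-designs may do better. We have not determined the exponent for the best local unitaries. The strong converse exponent and the relative-entropy exponent for several users are also not addressed here.
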